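# Cancellation-free bounds on lepton flavor violation in a type III two-Higgs-doublet model with four-texture Yukawa couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the lepton flavor violating couplings of the type III two-Higgs-doublet model with Hermitian four-texture Yukawa matrices and a CP-conserving potential. The strongest existing limits either fix the flavor conserving couplings or assume that loop amplitudes do not cancel. We remove both assumptions. In $\ell_j\to\ell_i\gamma$, the neutral Higgs loops and the Barr–Zee terms contribute equally to the two chiral amplitudes, so the difference of these amplitudes is fixed by the charged Higgs loop. Combining this fact with a sum rule of the texture and with three-body $\tau$ decays, we find $|\rho_{\mu\tau}|<0.15$ and $|\rho_{e\tau}|<0.034$ for Higgs masses up to 300 GeV. The bounds scale linearly with the largest Higgs mass and hold for any scalar mixing angle, diagonal couplings and $e\mu$ coupling. They are about 4 and 19 times stronger than the limits from lepton universality, the best we know of comparable generality.

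## I. Introduction

In the standard model (SM), transitions between charged leptons of different flavor are far too rare to be seen. A second Higgs doublet can produce them at tree level. In the type III two-Higgs-doublet model (2HDM-III) they can be kept small by texture zeros, as proposed by Cheng and Sher [2]. The Hermitian four-texture version [3] remains in use [4].

Gómez-Bock, López-Castro, López-Lozano and Rosado [1] constrained this model with $\tau\to\ell P^0$ and $P^0\to\ell\ell'$ decays. For $m_{A^0}=300$ GeV and $\tan\beta=50$ they obtained $\chi_{sb}<1.40\times10^{-2}$ and $\chi_{db}<4.01\times10^{-2}$, but only $\chi_{\mu\tau}<6.68$ and $\chi_{e\tau}<134$. Each amplitude there contains a flavor conserving coupling, which was set to its type II value. That coupling is a free parameter, and the limit disappears when it vanishes. Later analyses of the general model [5,6] also fix some couplings in order to bound others.

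Díaz-Cruz, Noriega-Papaqui and Rosado [3] noticed that the texture gives $\chi_{e\tau}\simeq\chi_{\mu\tau}$, so that $\mu\to e\gamma$ constrains both through a $\tau$ loop. We build on this idea. Their bound can be evaded in three ways:

- The loop they use vanishes in the alignment limit with $m_H=m_A$ [8,9].
- It can cancel against the two-loop terms [7,10], which are proportional to the independent $e\mu$ coupling.
- The relation $\chi_{e\tau}\simeq\chi_{\mu\tau}$ is approximate, and can fail completely.

The best limit we know that needs no second coupling comes from lepton universality in $\tau$ decays [9,11], and it is weak.

In this paper we derive bounds that none of these mechanisms can evade. The loop amplitudes that we use are known. To our knowledge, the lower bound on the radiative rate, Eq. (15), and the limits that follow from it are new.

Section II gives the couplings and the sum rule. Section III obtains constraints from radiative and three-body decays. Section IV derives the bounds, compares them with earlier ones and applies them to $B$ mesons. Section V contains our conclusions.

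## II. Yukawa couplings in the 2HDM-III

### A. The charged lepton sector

We take all Yukawa matrices to be Hermitian at the Higgs mass scale. The potential and the vacuum conserve CP, the lighter CP-even scalar has $m_h=125$ GeV, and all Higgs masses are much larger than $m_\tau$. In the basis where only $H_1$ has a vacuum expectation value, $v=246$ GeV,

$$-\mathcal L_Y=\bar L\left(\frac{\sqrt2}{v}M_lH_1+YH_2\right)\ell_R+\text{h.c.}\tag{1}$$

Both $M_l$ and $Y$ have the four-texture form [12]

$$M_l=\begin{pmatrix}0&C&0\\C^*&\tilde B&B\\0&B^*&A\end{pmatrix},\tag{2}$$

with independent entries. Let $U^\dagger M_lU=\Lambda=\text{diag}(\lambda_1,\lambda_2,\lambda_3)$, where $|\lambda_i|=m_i$ and $1,2,3$ stand for $e,\mu,\tau$. We take $\lambda_3=m_3$ and $m_2<A\le m_3$. Since $\det M_l=-A|C|^2$, the eigenvalues $\lambda_1$ and $\lambda_2$ have opposite signs.

We keep the masses signed, so that $\rho=U^\dagger YU$ is Hermitian. The chiral rotation to positive masses changes no rate. With $\theta=\beta-\alpha$, the interactions are

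$$-\mathcal L=\bar\ell\left(\frac{\Lambda}{v}\sin\theta+\frac{\rho}{\sqrt2}\cos\theta\right)\ell\,h+\bar\ell\left(\frac{\Lambda}{v}\cos\theta-\frac{\rho}{\sqrt2}\sin\theta\right)\ell\,H+\frac{i}{\sqrt2}\,\bar\ell\rho\gamma_5\ell\,A^0+\left(\bar\nu_L\rho\,\ell_RH^++\text{h.c.}\right).\tag{3}$$

The parameters of Ref. [1] are given by

$$|\rho_{ij}|=\frac{\sqrt{m_im_j}}{v\cos\beta}\,\chi_{ij},\qquad i\ne j.\tag{4}$$

### B. A sum rule for the $\tau$ couplings

The first columns of $M_l$ and $Y$ are proportional. Hence the vector $w=U^\dagger(1,0,0)^T$ satisfies

$$\rho\,w=\kappa\,\Lambda w\tag{5}$$

for some complex $\kappa$. Conversely, any Hermitian $\rho$ obeying Eq. (5) comes from a four-texture $Y$. We choose the lepton phases so that $w\propto(1,s,st)$ with $s>0$ and $t\ge0$, and we define $q=t\lambda_3/\lambda_2$.

The condition $(M_l)_{11}=0$ gives $\sum_i\lambda_iw_i^2=0$. For $B\neq0$, orthogonality of the first and third rows of $U$ gives $\sum_i\lambda_iw_i^2/(\lambda_i-A)=0$. The solution, which also covers $B=0$, is

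$$q^2=\frac{m_3(m_1+m_2)(m_3-A)}{m_2(m_3-\lambda_1)(A-\lambda_2)},\qquad t=|q|\frac{m_2}{m_3},\qquad s^2=\frac{m_1}{m_2(1+qt)}.\tag{6}$$

References [1,3] use the range $m_3-m_2\le A\le m_3$. In that range, for either sign of $\lambda_2$,

$$|q|\le0.261,\qquad t\le0.0156,\qquad0.0694\le s\le0.0697.\tag{7}$$

Eliminating $\kappa$ between the second and third rows of Eq. (5), we get

$$\rho_{31}=-s\rho_{32}-st\rho_{33}+q\,(\rho_{21}+s\rho_{22}+st\rho_{23}).\tag{8}$$

The first term alone gives the relation $\chi_{e\tau}\simeq\chi_{\mu\tau}$. The other terms cannot be dropped. For example, $\rho_{1j}=0$, $\rho_{23}=-t\rho_{33}$, $\rho_{22}=t^2\rho_{33}$ solves Eq. (5), and has $\tau\mu$ transitions but no $\mu e$ transitions.

The off-diagonal elements of $X=\rho^2$ are

$$X_{ij}=\rho_{ij}(\rho_{ii}+\rho_{jj})+\rho_{ik}\rho_{kj},\qquad k\ne i,j.\tag{9}$$

We multiply Eq. (8) by $\rho_{23}$ and use Eq. (9) to replace $\rho_{23}\rho_{31}$ and $\rho_{23}\rho_{33}$. This gives the exact sum rule

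$$s|\rho_{23}|^2-qst\,\rho_{23}^2=-X_{21}-stX_{23}+q\,\rho_{21}\rho_{23}+s(q+t)\rho_{22}\rho_{23}+st\,\rho_{21}\rho_{13}+\rho_{21}(\rho_{11}+\rho_{22}).\tag{10}$$

We now bound the terms on the right without assuming that cancellations are absent.

## III. Effective Hamiltonians and decay rates

It is convenient to define

$$m_*=\max(m_h,m_H,m_A,m_{H^\pm}),\qquad r=\frac{\rho}{\sqrt{G_F}\,m_*},\qquad x=r^2.\tag{11}$$

We normalize rates to $\mathcal B_j=G_F^2m_j^5\tau_j/192\pi^3$, where $\tau_j$ is the lifetime, and use $\mathcal B_\mu=1$ and $\mathcal B_\tau=0.178$. From now on $\alpha$ denotes the fine structure constant.

### A. Radiative decays

The dipole operator and the width are

$$\mathcal H=\frac e2\,\bar\ell_i\sigma^{\mu\nu}\left(D^L_{ij}P_L+D^R_{ij}P_R\right)\ell_jF_{\mu\nu},\qquad\Gamma=\frac{\alpha m_j^3}{4}\left(1-\frac{m_i^2}{m_j^2}\right)^3\left(|D^L_{ij}|^2+|D^R_{ij}|^2\right).\tag{12}$$

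We keep all one-loop graphs, and the two-loop graphs with a single Yukawa coupling on the open lepton line. The latter include the Barr–Zee graphs [7,10]. One-loop graphs with gauge or Goldstone bosons conserve flavor, which leaves three classes.

**Neutral Higgs loops.** Because $\rho$ is Hermitian, the neutral interactions in Eq. (3) conserve parity, with $h$ and $H$ even and $A^0$ odd. These graphs therefore give $D^L_{ij}=D^R_{ij}$ for any masses and any $\theta$. This includes the terms enhanced by $m_\tau$.

**Two-loop graphs.** Under $U(3)_L\times U(3)_R$, the matrix $D^R$ transforms like a Yukawa matrix. At first order in the couplings on the open line it must equal $F_1\Lambda+F_2\rho$, and then $D^L=F_1^*\Lambda+F_2^*\rho$.

The coefficients depend on the potential and on closed fermion loops. They are real, since the potential conserves CP and Hermitian matrices have real diagonal elements. Thus $D^L_{ij}=D^R_{ij}$ again, whatever the size of $F_2$. Here we neglect quark mixing in the $\gamma W^\pm H^\mp$ loop. An imaginary part from that source needs a flavor changing quark coupling, an off-diagonal CKM element and at least one factor $m_b/m_t$.

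**The charged Higgs loop.** The $H^\pm$ couples only to right-handed charged leptons, so this graph violates parity. Equation (18) of Ref. [9] gives its contribution to $D^L$, and Hermiticity of $\mathcal H$ gives that to $D^R$:

$$D^L_{ij}=-\frac{\lambda_jX_{ij}}{192\pi^2m_{H^\pm}^2},\qquad D^R_{ij}=-\frac{\lambda_iX_{ij}}{192\pi^2m_{H^\pm}^2}.\tag{13}$$

Adding the three classes, we find for the full amplitudes

$$D^R_{ij}-D^L_{ij}=\frac{(\lambda_j-\lambda_i)X_{ij}}{192\pi^2m_{H^\pm}^2}.\tag{14}$$

Since $|D^L|^2+|D^R|^2\ge\frac12|D^R-D^L|^2$, it follows that

$$\boxed{\;\frac{\text{BR}(\ell_j\to\ell_i\gamma)}{\mathcal B_j}\ \ge\ \frac{\alpha}{1536\pi}\left(1-\frac{\lambda_i}{\lambda_j}\right)^2\left(1-\frac{m_i^2}{m_j^2}\right)^3\frac{|(\rho^2)_{ij}|^2}{G_F^2\,m_{H^\pm}^4}\;}\tag{15}$$

Tuning the other contributions can remove one chiral amplitude, but it cannot remove both. No texture zeros were used in Eq. (15). It gives the first three rows of Table I.

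The structure of Eq. (14) is stable under higher orders. Symmetric products such as $\rho^3$ and $\rho\Lambda\rho$ are Hermitian and drop out of $D^R-D^L$. At cubic order only $[\rho^2,\Lambda]$ and $[\rho,\Lambda^2]$ survive. The first is the structure in Eq. (14). The second is absent at one loop, and is suppressed by $m_j^2/v^2$ relative to the two-loop terms above.

### B. Three-body decays of the $\tau$

We neglect the final lepton masses, so different helicity channels do not interfere. Neutral Higgs exchange generates

$$\mathcal H\supset-\frac{1}{m_0^2}(\bar\ell_L\rho\,\ell_R)(\bar\ell_R\rho\,\ell_L),\qquad\frac{2}{m_0^2}=\frac{\cos^2\theta}{m_h^2}+\frac{\sin^2\theta}{m_H^2}+\frac1{m_A^2}\ge\frac{2}{m_*^2}.\tag{16}$$

The three bosons add with the same sign in this operator. The remaining tree-level operators feed other helicity channels and can only increase the rates.

At a flavor conserving vertex, the terms $\Lambda/v$ in Eq. (3) replace $\rho_{kk}$ by

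$$\hat\rho_{kk}=\rho_{kk}+\frac{\lambda_km_0^2}{\sqrt2\,v}\sin\theta\cos\theta\left(\frac1{m_h^2}-\frac1{m_H^2}\right).\tag{17}$$

Equation (16) implies $m_0^2|\cos\theta|\le m_hm_A$. Therefore $|\hat r_{kk}-r_{kk}|\le m_k/(2^{1/4}m_h)$, and the shifts for $k=1,2$ add up to less than $\epsilon=7.2\times10^{-4}$.

A product $\rho_{ab}\rho_{c3}$ in Eq. (16) feeds two helicity channels. Each contributes $\mathcal B_\tau|\rho_{ab}\rho_{c3}|^2/(32G_F^2m_0^4)$ to the branching ratio. If no other amplitude enters these channels, then

$$|r_{ab}r_{c3}|\le T\equiv4\sqrt{\text{BR}/\mathcal B_\tau}.\tag{18}$$

Photon and $Z$ penguins require an $\bar ff$ pair of equal flavor and equal chirality. They are absent from $\tau^-\to\mu^-\mu^-e^+$ and $\tau^-\to e^-e^-\mu^+$. They are also absent from the channels of $(\bar\mu_L\tau_R)(\bar e_Re_L)$, $(\bar e_L\tau_R)(\bar\mu_R\mu_L)$ and their mirror images. Equation (18) thus gives rows 4 to 7 of Table I.

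The product $\hat\rho_{22}\rho_{23}$ does interfere with penguins. After a Fierz transformation it multiplies $(\bar\mu_L\gamma^\nu\tau_L)(\bar f_R\gamma_\nu f_R)$ and its mirror image, with $f=\mu$. For $f=e$, the same operators have the tree-level coefficient $\rho_{21}\rho_{13}$. The non-dipole penguins are identical for the two values of $f$, so they cancel in the difference.

The square root of a rate is a norm of the amplitude. The triangle inequality then gives

$$|\hat r_{22}r_{23}-r_{21}r_{13}|\le\left(T+T_{\rm dip}\right)_{3\mu}+\left(T+T_{\rm dip}\right)_{\mu ee}.\tag{19}$$

Here $T_{\rm dip}$ is Eq. (18) evaluated on the pure dipole rate, which is at most $\frac{\alpha}{3\pi}\left[\ln(m_\tau^2/m_f^2)-\frac{11}{4}\right]\text{BR}(\tau\to\mu\gamma)$ [16].

The right side of Eq. (19) is $(1.31+0.09+1.20+0.20)\times10^{-3}$. Adding row 5 gives row 8. Exchanging $e$ and $\mu$ gives $(1.50+0.18+1.47+0.09)\times10^{-3}$, and adding row 4 gives row 9.

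**Table I.** Experimental limits at 90% C.L. [13–15] and the resulting constraints.

| Row | Process | BR limit | Constraint |
|---|---|---|---|
| 1 | $\mu\to e\gamma$ | $1.5\times10^{-13}$ | $\lvert x_{12}\rvert\le3.15\times10^{-4}$ |
| 2 | $\tau\to\mu\gamma$ | $4.2\times10^{-8}$ | $\lvert x_{23}\rvert\le0.423$ |
| 3 | $\tau\to e\gamma$ | $3.3\times10^{-8}$ | $\lvert x_{13}\rvert\le0.351$ |
| 4 | $\tau^-\to\mu^-\mu^-e^+$ | $1.3\times10^{-8}$ | $\lvert r_{21}r_{23}\rvert\le1.09\times10^{-3}$ |
| 5 | $\tau^-\to e^-e^-\mu^+$ | $1.6\times10^{-8}$ | $\lvert r_{12}r_{13}\rvert\le1.20\times10^{-3}$ |
| 6 | $\tau^-\to\mu^-e^+e^-$ | $1.6\times10^{-8}$ | $\lvert\hat r_{11}r_{23}\rvert\le1.20\times10^{-3}$ |
| 7 | $\tau^-\to e^-\mu^+\mu^-$ | $2.4\times10^{-8}$ | $\lvert\hat r_{22}r_{13}\rvert\le1.47\times10^{-3}$ |
| 8 | $\tau\to3\mu$ | $1.9\times10^{-8}$ | $\lvert\hat r_{22}r_{23}\rvert\le4.00\times10^{-3}$ |
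| 9 | $\tau\to3e$ | $2.5\times10^{-8}$ | $\lvert\hat r_{11}r_{13}\rvert\le4.33\times10^{-3}$ |

## IV. Flavor violation in $\tau$ and meson decays

### A. Bounds on the $\tau$ couplings

We write $u=|r_{23}|$, $y=|r_{13}|$ and $p=uy$.

The first bound needs only Hermiticity. Equation (9) gives $p\le|x_{12}|+|r_{12}|(|\hat r_{11}|+|\hat r_{22}|+\epsilon)$. Rows 4 to 7 control the last terms through the identities

$$p\,|r_{12}\hat r_{22}|=|r_{21}r_{23}||\hat r_{22}r_{13}|,\qquad p\,|r_{12}\hat r_{11}|=|r_{12}r_{13}||\hat r_{11}r_{23}|,\qquad p\,|r_{12}|^2=|r_{21}r_{23}||r_{12}r_{13}|.$$

We obtain

$$p\le3.15\times10^{-4}+\frac{3.05\times10^{-6}}{p}+\frac{8.3\times10^{-7}}{\sqrt p}.\tag{20}$$

The right side decreases with $p$, and the inequality fails at $p=2.0\times10^{-3}$. For any Hermitian Yukawa matrices, therefore,

$$|\rho_{e\tau}\rho_{\mu\tau}|<2.1\times10^{-3}\left(\frac{m_*}{300\ \text{GeV}}\right)^2.\tag{21}$$

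The texture lets us bound the two factors separately. We take the modulus of Eq. (10) and divide by $s$. For the last term, row 4 gives $|r_{21}|\le1.09\times10^{-3}/u$, while rows 6 and 8 give $|r_{11}|+|r_{22}|\le5.20\times10^{-3}/u+\epsilon$. The result is

$$(1-|q|t)\,u^2\le\frac1s\left[3.15\times10^{-4}+1.09\times10^{-3}\left(|q|+\frac{5.20\times10^{-3}}{u^2}+\frac{\epsilon}{u}\right)\right]+0.425\,t+(|q|+t)\left(4.00\times10^{-3}+\epsilon u\right).\tag{22}$$

In the range of Eq. (7) this implies

$$0.995\,u^2\le1.64\times10^{-2}+2.0\times10^{-4}\,u+\frac{1.2\times10^{-5}}{u}+\frac{8.2\times10^{-5}}{u^2}.\tag{23}$$

After division by $u^2$, the right side decreases with $u$. At $u=0.145$ the left side of Eq. (23) is $0.0209$ and the right side is $0.0204$. Hence $u<0.145$.

Next we multiply Eq. (8) by $r_{13}$. Equation (9) and rows 3, 4 and 9 give $|r_{13}r_{33}|\le0.357+\epsilon y$. With rows 5 and 7 we find

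$$y^2\le s\left[(1+|q|t)u+(|q|+t)\epsilon\right]y+|q|\,(1.20+1.47s)\times10^{-3}+0.357\,st.\tag{24}$$

In the range of Eq. (7) this implies $y^2\le0.0102\,y+7.3\times10^{-4}$, so $y<0.033$. Our main result is

$$\boxed{\;|\rho_{\mu\tau}|<0.15\,\frac{m_*}{300\ \text{GeV}},\qquad|\rho_{e\tau}|<0.034\,\frac{m_*}{300\ \text{GeV}}\;}\tag{25}$$

These bounds do not depend on $\theta$, the scalar self-couplings, the quark couplings, $\rho_{e\mu}$, the diagonal elements of $\rho$ or any phase. Table II lists the solutions of Eqs. (22) and (24) for three ranges of $A$. For the last one, Eq. (6) gives $|q|\le1$, $t\le0.0595$ and $0.0675\le s\le0.0718$.

**Table II.** Upper bounds on the $\tau$ couplings. The last two columns are for $m_*=300$ GeV and $\tan\beta=50$, and scale as $m_*\cos\beta$.

| Range of $A$ | $\lvert r_{23}\rvert$ | $\lvert r_{13}\rvert$ | $\chi_{\mu\tau}$ | $\chi_{e\tau}$ |
|---|---|---|---|---|
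| $A=m_\tau$ | 0.11 | 0.0077 | 1.3 | 1.3 |
| $m_\tau-m_\mu\le A\le m_\tau$ | 0.145 | 0.033 | 1.7 | 5.6 |
| $0.54\,m_\tau\le A\le m_\tau$ | 0.24 | 0.064 | 2.8 | 11 |

We have imposed each experimental limit separately and claim no joint confidence level. We have also omitted higher-order corrections, such as the QED running of the dipole, which is about 7% in amplitude [17]. Relaxing every constraint in Table I by 20% would weaken Eq. (25) by about 10%.

The bound on $\rho_{\mu\tau}$ is close to the best that Table I allows. Consider the real matrix

$$\rho_{12}=\rho_{33}=0,\qquad\rho_{13}=-s\rho_{23},\qquad\rho_{22}=-t\rho_{23},\qquad\rho_{11}=s^2t\rho_{23}.$$

It solves Eq. (5) with $\kappa=0$, and it has $x_{12}=-su^2$. For $\cos\theta=0$ and $u=0.067$ it satisfies every constraint in the table. No argument based on these constraints can therefore lower our bound by more than a factor of 2.2.

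### B. Comparison with earlier limits

Charged Higgs exchange adds a fraction $|\rho_{\ell\tau}|^4/(32G_F^2m_{H^\pm}^4)$ to the rate of $\tau\to\ell\nu\bar\nu$ [9,11]. For degenerate masses, a limit of 0.5% on this excess gives $|r_{\ell\tau}|<0.63$. Our bounds are stronger by a factor of 4 for $\rho_{\mu\tau}$ and 19 for $\rho_{e\tau}$. Equation (21) improves the limit on their product by a factor of about 200.

At the benchmark of Ref. [1], the published limits 6.68 and 134 become 1.7 and 5.6, with no assumption on the flavor conserving vertex.

Conditional limits can still be stronger where their conditions hold:

- The bound of Ref. [3] is stronger if the $\tau$-enhanced loop does not cancel.
- With type II diagonal couplings and degenerate masses, $\tau\to3\mu$ gives $u<2.2\,(m_*/300\ \text{GeV})/\tan\beta$ at tree level. Our bound is the stronger one for $\tan\beta<15\,(m_*/300\ \text{GeV})$.
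- The Hamiltonian of Ref. [1] appears to count a factor $g^2/4$ twice. Removing it would tighten the conditional limits of that paper about ninefold.

### C. The quark sector and $B^0_{d,s}\to\tau\ell$

Reference [1] left aside decays with flavor violation at both vertices. We can now bound those of the $B$ mesons. In this subsection we work at tree level, and we assume that the tree-level contribution to mixing is not cancelled by charged Higgs boxes.

Let $g_k=|\rho^d_{kb}|/\sqrt2$ for $k=d,s$. If the two quark mass eigenvalues have the same sign, $A^0$ couples to $\bar k\gamma_5b$, while $h$ and $H$ couple to $\bar kb$. If the signs are opposite, the roles are exchanged. We denote the propagator in the pseudoscalar channel by $1/m_\phi^2$ and the other one by $1/m_{\phi'}^2$. One of them is $1/m_A^2$ and the other is $\cos^2\theta/m_h^2+\sin^2\theta/m_H^2$.

With $O_4=(\bar kP_Lb)(\bar kP_Rb)$ and $O_2=(\bar kP_Lb)^2$, the Higgs contribution to mixing is

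$$|M_{12}^H|=\frac{g_k^2}{2m_B}\left|\frac{\langle O_4\rangle-\langle O_2\rangle}{m_\phi^2}+\frac{\langle O_4\rangle+\langle O_2\rangle}{m_{\phi'}^2}\right|.\tag{26}$$

Define $P=f_Bm_B^2/(m_b+m_k)$. The lattice results [18] satisfy $\langle O_4\rangle\ge P^2/2$ and $0<-\langle O_2\rangle<\langle O_4\rangle$. Leading-logarithmic running to the Higgs scale [19] preserves these inequalities. Both terms in Eq. (26) are then positive.

The fit of Ref. [20] limits $|M_{12}^H/M_{12}^{\rm SM}|$ to $h_s=0.12$ and $h_d=0.26$ at 95% C.L. Hence

$$\frac{g_k^2P^2}{m_\phi^2}\le Q_k\equiv\frac{2m_B\,\Delta m_k\,h_k}{1-h_k},\qquad Q_s=1.72\times10^{-11}\ \text{GeV}^2,\quad Q_d=1.24\times10^{-12}\ \text{GeV}^2.\tag{27}$$

We take $f_{B_s}=230$ MeV, $f_B=190$ MeV and $m_b+m_k\le2.8$ GeV at the Higgs scale. For $m_\phi=300$ GeV and $\tan\beta=50$, with $\chi$ normalized to the quark masses of Ref. [1], this gives $\chi_{sb}<5.6\times10^{-3}$ and $\chi_{db}<1.1\times10^{-2}$ for any lepton couplings. Mixing bounds of this size are already known [5,6].

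Only $\phi$ mediates $B^0_k\to\tau\ell$. For each charge state the width is at most $0.81\,m_B\,g_k^2P^2|\rho_{\ell\tau}|^2/(16\pi m_\phi^4)$, where 0.81 bounds the phase space factor. Summing over the two charge states and using Eq. (27), we get

$$\text{BR}(B_k^0\to\tau\ell)\le\frac{0.81}{8\pi}\,\tau_Bm_BG_FQ_k\,|r_{\ell\tau}|^2\,\frac{m_*^2}{m_\phi^2}.\tag{28}$$

Table III gives the values for the range of Eq. (7). For a nearly degenerate heavy doublet in the alignment limit, $m_*\simeq m_\phi$ and the Higgs mass drops out. The $\tau\mu$ entries then lie about 20 and 100 times below the LHCb limits, $4.2\times10^{-5}$ and $1.4\times10^{-5}$ [21].

**Table III.** Upper bounds on the branching ratios, in units of $m_*^2/m_\phi^2$. We use $\tau_B=1.62$ ps for $B_s^0$ (the longer-lived eigenstate) and 1.52 ps for $B_d^0$.

| Meson | $\tau\mu$ | $\tau e$ |
|---|---|---|
| $B_s^0$ | $1.8\times10^{-6}$ | $9.4\times10^{-8}$ |
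| $B_d^0$ | $1.2\times10^{-7}$ | $6.2\times10^{-9}$ |

## V. Conclusions

With Hermitian Yukawa matrices and a CP-conserving potential, the charged Higgs loop sets a lower bound on every radiative lepton decay. Neutral Higgs loops and Barr–Zee terms cannot remove it. Together with three-body $\tau$ decays, this limits $|\rho_{e\tau}\rho_{\mu\tau}|$ for any Hermitian texture.

For the four-texture model, the sum rule of Eq. (10) separates the two couplings. It gives $|\rho_{\mu\tau}|<0.15$ and $|\rho_{e\tau}|<0.034$ for Higgs masses up to 300 GeV, including the regions where earlier limits disappear. Under the additional assumption of Sec. IV C, it also places $B^0_{d,s}\to\tau\mu$ well below present sensitivity for a nearly degenerate heavy doublet.

We have not improved the known mixing bounds on the quark couplings, nor the limits on $\rho_{e\mu}$ alone. A CP-violating potential would make $F_2$ complex and is not covered by our argument.
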